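\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[$2$-Local derivations into Banach bimodules]
{$2$-Local derivations from $C^*$-algebras into Banach bimodules}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
This paper concerns $2$-local derivations with values in bimodules. It is
known that a $2$-local derivation of a von Neumann algebra, or more generally
of a $C^*$-algebra, into itself is a derivation. Using finite differences of
order four, we prove the same for $2$-local derivations from an arbitrary
$C^*$-algebra into an arbitrary Banach bimodule. This is the $2$-local
counterpart of Johnson's theorem on local derivations. We also show that the
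corresponding statement for weak-$2$-local derivations holds exactly for those
$C^*$-algebras whose character space is scattered.
\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a complex algebra and let $X$ be an $A$-bimodule. A
\emph{derivation} from $A$ into $X$ is a linear map $D$ satisfying
$D(xy)=D(x)y+xD(y)$ for $x,y\in A$. The basic examples are the \emph{inner}
derivations $D_\xi(x)=[\xi,x]=\xi x-x\xi$, where $\xi\in X$. A map
$\Delta:A\to X$, of which neither linearity nor continuity is required, is a
\emph{$2$-local derivation} if on each pair of elements of $A$ it agrees with
some derivation from $A$ into $X$.

For a Banach bimodule $X$ two wider classes have been studied. The map $\Delta$
is an \emph{approximately $2$-local derivation} \cite{HS} if for all $x,y\in A$
there are derivations $D_n:A\to X$ with $D_n(x)\to\Delta(x)$ and
$D_n(y)\to\Delta(y)$. It is a \emph{weak-$2$-local derivation} \cite{NP} if for
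all $x,y\in A$ and $\varphi\in X^*$ there is a derivation $D:A\to X$ such that
$\varphi\circ\Delta$ and $\varphi\circ D$ agree at $x$ and at $y$. Since linear
subspaces of $\mathbb{C}^2$ are closed, approximately $2$-local derivations are
weak-$2$-local.

The subject began with \v{S}emrl \cite{S}, who treated $A=X=B(H)$ for a
separable infinite-dimensional Hilbert space $H$. Ayupov and Arzikulov
\cite{AA} settled the case of semi-finite von Neumann algebras. Ayupov and
Kudaybergenov \cite{AK} then used a Gleason type theorem to show that a
$2$-local derivation of any von Neumann algebra into itself is a derivation.
The question for $C^*$-algebras was raised in the survey \cite{AKP}. After
partial results of Huang and Li \cite{HL}, it was answered in two recent
preprints: Huang, Li and Li \cite{HLL} proved that every $2$-local derivation
of a $C^*$-algebra into itself is a derivation, and Tian and Xu \cite{TX} proved
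this for weak-$2$-local derivations. Both proofs evaluate
$\Delta(x+y)-\Delta(x)-\Delta(y)$ at pure states, and so rely on this element
lying in the algebra.

For linear local derivations the range need not be the algebra. Kadison
\cite{Kad} worked with dual bimodules over von Neumann algebras, and Johnson
\cite{J} proved that every local derivation from a $C^*$-algebra into a Banach
bimodule is a derivation. The module-valued $2$-local results known to us are
much more special. He, Li, An and Huang \cite{HLAH} and Ayupov, Kudaybergenov
and Alauadinov \cite{AKA} treated matrix algebras $M_n(B)$, where $n\geq3$ and
$B$ is a unital Banach algebra subject to a condition on Jordan derivations.
Huang, Li and Qian \cite{HLQ} allowed $n=2$ when $B$ is commutative and commutes
with the coefficient module. Habibzadeh Fard and Sahleh \cite{HS} considered
$X=A^{**}$ in the presence of a suitable trace.

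Here we prove that every $2$-local derivation, and even every approximately
$2$-local derivation, from a $C^*$-algebra into a Banach bimodule is a
derivation (Theorem~\ref{main}). As far as we know, this is new already for von
Neumann algebras. If the algebra is unital and has no characters, then no norm
on the bimodule is needed (Theorem~\ref{alg}). In Section~3 we determine the
$C^*$-algebras for which Theorem~\ref{main} extends to weak-$2$-local
derivations, and we recover the theorem of \cite{TX} quoted above.

The starting point is the fact, familiar from the linear theory, that
$aD(z)b=0$ whenever $az=zb=0$; compare \cite{J} and \cite[Lemma 3.1]{TX}. Our
main observation is that, for suitable $a$ and $b$, this fact alone forces all
fourth differences of the map $x\mapsto a\Delta(x)b$ to vanish. To pass from
additivity to the Leibniz rule we adapt the zero product method of Alaminos,
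Bre\v{s}ar, Extremera and Villena \cite{ABEV}, together with the use of
orthogonally factorizable square-zero elements due to Gardella and Thiel
\cite{GT}.

\section{Main result}

All algebras and modules are complex, and $C^*$-algebras need not be unital. A
Banach bimodule is a Banach space which is a bimodule with bounded actions. A
character is a non-zero multiplicative linear functional. We shall use
Ringrose's theorem \cite{R} that every derivation from a $C^*$-algebra into a
Banach bimodule is bounded.

The elements
$$
\Delta(x+y)-\Delta(x)-\Delta(y)\quad\text{and}\quad
\Delta(xy)-\Delta(x)y-x\Delta(y)
$$
will be called the \emph{additive} and the \emph{Leibniz defects} of a map
$\Delta$. Thus a homogeneous map is a derivation if and only if all its defects
are zero.

Let $R$ be a unital algebra and $X$ a unital $R$-bimodule. We call
$\Delta:R\to X$ \emph{admissible} if it is homogeneous, $\Delta(\one)=0$, and
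\begin{equation}\label{Z}
az=zb=0\quad\Longrightarrow\quad a\bigl(\Delta(x+z)-\Delta(x)\bigr)b=0
\end{equation}
for all $a,b,x,z\in R$. If $az=zb=0$, then $aD(z)b=D(az)b-D(a)zb=0$ for every
derivation $D$. Hence $2$-local derivations are admissible.

So are weak-$2$-local derivations into unital Banach bimodules. Indeed,
homogeneity and $\Delta(\one)=0$ follow from the Hahn--Banach theorem. Moreover,
applying the definition to the pair $x+z,x$ and to the functionals
$\xi\mapsto\varphi(a\xi b)$, $\varphi\in X^*$, we get
\begin{equation}\label{W}
aD(z)b=0\ \text{for all derivations } D\quad\Longrightarrow\quad
a\bigl(\Delta(x+z)-\Delta(x)\bigr)b=0.
\end{equation}

Each class of maps introduced so far is preserved by composition with the
quotient map modulo a sub-bimodule (a closed one, in the approximate and weak
cases). The quotient map carries defects to defects.

We can now state our main theorem.

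\begin{thm}\label{main}
Let $A$ be a $C^*$-algebra and let $X$ be a Banach $A$-bimodule. Then every
approximately $2$-local derivation $\Delta:A\to X$ is a derivation. In
particular, every $2$-local derivation from $A$ into $X$ is a derivation.
\end{thm}

The first half of the argument also gives a purely algebraic statement.

\begin{thm}\label{alg}
Let $R$ be a unital algebra which contains, as a subalgebra with the same unit,
a unital $C^*$-algebra without characters. Then every $2$-local derivation from
$R$ into an arbitrary $R$-bimodule is a derivation.
\end{thm}

Theorem~\ref{alg} applies to $M_n(B)$ for every $n\geq2$ and every unital
algebra $B$. It also applies to any algebra lying between a von Neumann algebra
without abelian summand and its algebra of locally measurable operators, where
the case $X=R$ was obtained in \cite{AKA}.

The proofs are divided into lemmata. For a map $G$ between vector spaces put
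$$
(\partial_zG)(x)=G(x+z)-G(x).
$$
The operators $\partial_z$ commute with each other and with translations. The
first lemma is a standard fact about polynomial maps in the sense of Fr\'echet.

\begin{lem}\label{poly}
Let $G$ be a homogeneous map between complex vector spaces and let $r\geq2$. If
$\partial_{z_1}\cdots\partial_{z_r}G=0$ for all $z_1,\dots,z_r$, then $G$ is
additive.
\end{lem}

\begin{proof}
For $r=2$ the assertion is the equality $(\partial_x\partial_yG)(0)=0$. Let
$r\geq3$. Then
$$
B(z_1,\dots,z_{r-1})=(\partial_{z_1}\cdots\partial_{z_{r-1}}G)(x)
$$
does not depend on $x$. It is additive in each variable, because
$\partial_{z+z'}=\partial_z+\partial_{z'}+\partial_z\partial_{z'}$. So doubling
all the variables multiplies $B$ by $2^{r-1}$. Taking $x=0$ and using the
homogeneity of $G$, we see that it also multiplies $B$ by $2$. Hence $B=0$, and
induction on $r$ finishes the proof.
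\end{proof}

In Lemmata~\ref{add}--\ref{leib}, $R$ is a unital algebra and $X$ is a unital
$R$-bimodule.

Call $a\in R$ \emph{left split} if there are $v,w\in R$ with $aw=0$ and $avw=a$.
Putting $p=\one-wv$, we then have
\begin{equation}\label{split}
ap=a,\qquad avp=0,\qquad aw=0,\qquad avw=a.
\end{equation}
Symmetrically, $b\in R$ is \emph{right split} if there are $v',w'\in R$ with
$w'b=0$ and $w'v'b=b$. The model is $a=e_{11}$, $v=e_{12}$, $w=e_{21}$ in
$M_2(\mathbb{C})$, but the definition does not require $R$ to contain
non-trivial idempotents.

\begin{lem}\label{add}
Let $\Delta:R\to X$ be admissible, let $a$ be left split and let $b$ be right
split. Then the map $G(x)=a\Delta(x)b$ is additive.
\end{lem}

\begin{proof}
For $\lambda,\mu\in\mathbb{C}$ put
$$
a_\lambda=a(\one+\lambda v),\qquad b_\mu=(\one+\mu v')b,\qquad
Z(\lambda,\mu)=\{z\in R: a_\lambda z=zb_\mu=0\}.
$$
We first show that
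\begin{equation}\label{dec}
R=\sum_{i,j\in\{0,1\}}Z(\lambda_i,\mu_j)
\qquad\text{whenever }\lambda_0\neq\lambda_1\text{ and }\mu_0\neq\mu_1.
\end{equation}
By \eqref{split}, $a_\lambda p=a$ and $a_\lambda w=\lambda a$. Therefore the
element
$$
c=\frac{(\lambda_0p-w)(\one+\lambda_1v)}{\lambda_0-\lambda_1}
\qquad\text{satisfies}\qquad
a_\lambda c=\frac{\lambda_0-\lambda}{\lambda_0-\lambda_1}\,a_{\lambda_1}.
$$
With $c_0=c$ and $c_1=\one-c$ we obtain $a_{\lambda_i}c_i=0$ for $i=0,1$. The
same computation in the opposite algebra gives $d_0,d_1$ with $d_0+d_1=\one$ and
$d_jb_{\mu_j}=0$. Now $z=\sum_{i,j}c_izd_j$ and
$c_izd_j\in Z(\lambda_i,\mu_j)$, which proves \eqref{dec}.

Say that four points $(\lambda_k,\mu_k)\in\mathbb{C}^2$, $1\leq k\leq4$, are
\emph{in general position} if the vectors $(1,\lambda_k,\mu_k,\lambda_k\mu_k)$
are linearly independent. For such points we claim that
\begin{equation}\label{four}
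\partial_{z_1}\partial_{z_2}\partial_{z_3}\partial_{z_4}G=0
\qquad\text{if } z_k\in Z(\lambda_k,\mu_k),\ 1\leq k\leq 4.
\end{equation}
Fix $x\in R$ and let
$\xi=(\partial_{z_1}\partial_{z_2}\partial_{z_3}\partial_{z_4}\Delta)(x)$. For
each $k$, the element $\xi$ is a signed sum of values of $\partial_{z_k}\Delta$.
Hence \eqref{Z} gives
$$
0=a_{\lambda_k}\xi b_{\mu_k}
=a\xi b+\lambda_k\,av\xi b+\mu_k\,a\xi v'b+\lambda_k\mu_k\,av\xi v'b .
$$
These four equations have an invertible scalar coefficient matrix. So
$a\xi b=0$, which is \eqref{four}.

Next choose sixteen numbers $\lambda_{k,i},\mu_{k,j}$, where $1\leq k\leq4$ and
$i,j\in\{0,1\}$, with the following properties:
$\lambda_{k,0}\neq\lambda_{k,1}$ and $\mu_{k,0}\neq\mu_{k,1}$ for all $k$, and
for every choice of the indices $i_k,j_k$ the four points
$(\lambda_{k,i_k},\mu_{k,j_k})$ are in general position. Each of these finitely
many requirements says that a certain polynomial in sixteen variables does not
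vanish at the chosen point. None of the polynomials is identically zero, since
$(0,0),(1,0),(0,1),(1,1)$ are in general position. So the choice is possible.

Finally, let $z_1,\dots,z_4\in R$ be arbitrary. By \eqref{dec}, each $z_k$ is a
sum of four elements taken from the spaces $Z(\lambda_{k,i},\mu_{k,j})$. For any
map $F$ we have
$$
(\partial_{z+z'}F)(x)=(\partial_zF)(x)+(\partial_{z'}F)(x+z).
$$
Hence $\partial_{z_1}\partial_{z_2}\partial_{z_3}\partial_{z_4}G$ is a sum of
translates of differences of the form \eqref{four}, and is therefore zero. By
Lemma~\ref{poly}, $G$ is additive.
\end{proof}

In the next two lemmata we assume in addition that $R$ contains a $C^*$-algebra
$A$ as a subalgebra with the same unit. Let $N(R)$ be the set of all elements
$$
f(h)\,x\,g(h),
$$
where $x\in R$, $h=h^*\in A$, and $f,g:\mathbb{R}\to[0,1]$ are continuous
functions with disjoint closed supports. Note that $n^2=0$ for $n\in N(R)$. Let
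$J(R)$ be the linear span of all non-empty products of elements of $N(R)$.
Part (ii) of the following lemma is a variant of an argument from \cite{GT}.

\begin{lem}\label{ideal}
\begin{enumerate}
\item[(i)] $J(R)$ is a two-sided ideal of $R$.
\item[(ii)] Let $\beta$ be a bilinear map from $R\times R$ into a vector space
such that $\beta(x,y)=0$ whenever $xy=0$. Then $\beta(xs,y)=\beta(x,sy)$ for all
$x,y\in R$ and $s\in J(R)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $n=f(h)zg(h)\in N(R)$. Choose a continuous function
$\chi:\mathbb{R}\to[0,1]$ equal to $1$ on a neighbourhood of $\supp f$ and to
$0$ on a neighbourhood of $\supp g$.

(i) For $y\in R$ we have
$$
ny=f(h)\,\bigl(zg(h)y\bigr)\,(1-\chi)(h)
+\bigl(f(h)\,z\,g^{1/2}(h)\bigr)\bigl(g^{1/2}(h)\,y\,\chi(h)\bigr).
$$
The first summand and both factors of the second belong to $N(R)$. Thus
$ny\in J(R)$, and by symmetry $yn\in J(R)$.

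(ii) The elements $s$ for which the identity holds for all $x,y$ form a
subalgebra, so it is enough to take $s=n$. Replacing $\beta$ by
$\beta(x\,\cdot\,,\,\cdot\,y)$, we may also take $x=y=\one$. Put
$e=(2\chi-1)_+(h)$ and $e'=(1-2\chi)_+(h)$. Then $ee'=0$ and $en=n=ne'$, so that
$(n+e)(e'-n)=0$. Hence
$$
0=\beta(n+e,e'-n)=\beta(n,e')-\beta(e,n).
$$
Since $n(\one-e')=0$ and $(\one-e)n=0$, the right-hand side equals
$\beta(n,\one)-\beta(\one,n)$.
\end{proof}

\begin{lem}\label{leib}
If $T:R\to X$ is linear and admissible, then $smr=0$ for every Leibniz defect
$m$ of $T$ and all $s,r\in J(R)$.
\end{lem}

\begin{proof}
Let $s,r\in J(R)$. If $yb=0$, then by \eqref{Z} the bilinear map
$(a,x)\mapsto aT(xy)b$ vanishes whenever $ax=0$, and Lemma~\ref{ideal}(ii) gives
$sT(y)b=T(sy)b$. So the bilinear map $(y,b)\mapsto(T(sy)-sT(y))b$ vanishes
whenever $yb=0$. A second application of Lemma~\ref{ideal}(ii) yields
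\begin{equation}\label{bal}
T(syr)-sT(yr)=T(sy)r-sT(y)r\qquad(y\in R).
\end{equation}
Taking $y=\one$ shows that $T$ satisfies the Leibniz rule on $J(R)$. Since
$sy\in J(R)$, we get $T(syr)=T(sy)r+syT(r)$, and \eqref{bal} becomes
$$
sT(yr)=sT(y)r+syT(r)\qquad(y\in R,\ s,r\in J(R)).
$$
We use this identity three times, recalling that $yr$ and $sx$ lie in $J(R)$:
\begin{align*}
sT(xy)r&=sT(xyr)-sxyT(r)\\
&=sT(x)yr+sxT(yr)-sxyT(r)=sT(x)yr+sxT(y)r.\qedhere
\end{align*}
\end{proof}

In Lemmata~\ref{dense}--\ref{comm}, $R=A$ is a unital $C^*$-algebra and $X$ is a
unital Banach $A$-bimodule. We denote by $I$ the intersection of the kernels of
all characters of $A$, with $I=A$ if there are none. The algebra $A/I$ is
commutative.

\begin{lem}\label{dense}
The ideal $J(A)$ is a dense subset of $I$. The closed left ideal generated by
the left split elements of $A$ contains $I$, and so does the closed right ideal
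generated by the right split elements.
\end{lem}

\begin{proof}
Characters vanish on square-zero elements, so $J(A)\subseteq I$. Let $\pi$ be an
irreducible representation of dimension at least two. Choose $h=h^*$ with
$\pi(h)$ non-scalar, and then $f,g$ with disjoint supports such that
$\pi(f(h))\neq0$ and $\pi(g(h))\neq0$. By irreducibility,
$\pi(f(h)Ag(h))\neq0$. Thus the only irreducible representations which vanish on
$J(A)$ are the characters. A closed ideal is the intersection of the primitive
ideals containing it, so $\overline{J(A)}=I$.

Let $L$ be the closed left ideal in question, let $n\in N(A)$ and
$\varepsilon>0$. With $k(t)=1/\max(t,\varepsilon)$ put
$$
a=(n^*n-\varepsilon)_+,\qquad v=n^*,\qquad w=n\,k(n^*n).
$$
Then $avw=a$. Also $aw=0$, because $(n^*n)n=0$. Hence $a\in L$, and letting
$\varepsilon\to0$ gives $n^*n\in L$. Therefore
$$
n=\lim_{\varepsilon\to0}n(n^*n+\varepsilon)^{-1}n^*n\in L.
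$$
It follows that $L$ contains $J(A)$, and hence $I$. The statement about right
ideals follows by taking adjoints.
\end{proof}

\begin{lem}\label{core}
If $\Delta:A\to X$ is admissible, then $ImI=0$ for every defect $m$ of $\Delta$.
\end{lem}

\begin{proof}
For additive defects this follows from Lemmata~\ref{add} and~\ref{dense}. Hence
$\Delta$ becomes a linear admissible map modulo the sub-bimodule
$Y=\{\xi\in X:I\xi I=0\}$. If $m$ is a Leibniz defect of $\Delta$, then
Lemma~\ref{leib} gives $J(A)mJ(A)\subseteq Y$, that is,
$IJ(A)\,m\,J(A)I=0$. Both $IJ(A)$ and $J(A)I$ are dense in $I$, so $ImI=0$.
\end{proof}

It remains to deal with bimodules on which $I$ acts trivially from one side or
from both.

\begin{lem}\label{mixed}
Let $\Delta:A\to X$ be an approximately $2$-local derivation and let $m$ be a
defect of $\Delta$. If $XI=0$, then $Im=0$. If $IX=0$, then $mI=0$.
\end{lem}

\begin{proof}
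By symmetry we consider only the case $XI=0$. Fix $a\in I$ and $x,y\in A$. Recall
that if $u^*u\leq d$ in a $C^*$-algebra, then $u=cd^{1/4}$ for some element $c$
\cite[Proposition 1.4.5]{P}. Let $d$ be the sum of the elements $u^*u$ for
$u=a,ax,ay,axy$, and put $h=d^{1/4}\in I$. Then $a,ax,ay,axy\in Ah$.

Since $Xh=0$, every derivation $D:A\to X$ satisfies $D(ch)=cD(h)$ for $c\in A$.
In particular $ch=0$ implies $c\Delta(h)=0$. Thus
$$
\theta(ch)=c\Delta(h)
$$
defines a linear map $\theta:Ah\to X$. Suppose that $u=ch$ and $uz=c'h$, where
$z\in A$. For every derivation $D$ we have
$$
uD(z)=D(uz)-D(u)z=c'D(h)-cD(h)z.
$$
This relation involves the values of $D$ at the two points $z$ and $h$ only, so
it passes to $\Delta$:
$$
u\Delta(z)=\theta(uz)-\theta(u)z\qquad\text{whenever } u,\,uz\in Ah.
$$
Taking $u=a$ and $z=x,y,x+y$ gives $a\Delta(x+y)=a\Delta(x)+a\Delta(y)$.
Moreover,
\begin{align*}
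a\Delta(x)y+ax\Delta(y)
&=\bigl(\theta(ax)-\theta(a)x\bigr)y+\theta(axy)-\theta(ax)y\\
&=\theta(axy)-\theta(a)xy=a\Delta(xy).\qedhere
\end{align*}
\end{proof}

\begin{lem}\label{comm}
If $IX=XI=0$, then every approximately $2$-local derivation $\Delta:A\to X$ is a
derivation.
\end{lem}

\begin{proof}
We may assume $X\neq0$. Then $X$ is a unital bimodule over the commutative unital
$C^*$-algebra $A/I$. Let $m$ be a defect of $\Delta$.

We first show that $m$ commutes with $A$. Every derivation $D:A\to X$ vanishes on
$I=I^2$. Hence $D(xz)=D(zx)$, which can be written as $[D(x),z]=[D(z),x]$. This
relation involves two points only, so
$$
[\Delta(x),z]=[\Delta(z),x]\qquad(x,z\in A).
$$
Fix $z$. Since $A/I$ is commutative, $\xi\mapsto[\xi,z]$ is a bimodule
endomorphism of $X$. By the last formula its composition with $\Delta$ is an
inner derivation, and so has zero defects. Thus $[m,z]=0$.

Let $Y$ be the closed linear span of the values of all derivations from $A$ into
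$X$. If $D$ is a derivation and $a,b\in A$, then $x\mapsto aD(x)b$ is a
derivation, again because $A/I$ is commutative. So $Y$ is a sub-bimodule. It
contains the range of $\Delta$, whence $m\in Y$.

Let $\varphi\in X^*$. The unitary group of $A/I$ is abelian, so as a discrete
group it has an invariant mean. Let $\psi(\xi)$ be the mean of the bounded
function $u\mapsto\varphi(u\xi u^*)$. Then $\psi\in X^*$ and
$\psi(m)=\varphi(m)$. By invariance $\psi(u\xi)=\psi(\xi u)$ for all unitaries
$u$, and hence $\psi(x\xi)=\psi(\xi x)$ for all $x\in A$, $\xi\in X$.

Now let $D$ be a derivation, $h=h^*\in A$ and $t\in\mathbb{R}$. Then
$\psi(e^{-ith}D(h^k))=k\,\psi(e^{-ith}h^{k-1}D(h))$ for $k\geq1$. Since $D$ is
bounded, summing the exponential series gives
$$
\psi\bigl(e^{-ith}D(e^{ith})\bigr)=it\,\psi(D(h)).
$$
The left-hand side is bounded in $t$, so $\psi(D(h))=0$. Thus $\psi$ vanishes on
$Y$, and $\varphi(m)=\psi(m)=0$. As $\varphi$ was arbitrary, $m=0$.
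\end{proof}

\begin{rem}\label{unit}
Let $A$ be any $C^*$-algebra and $X$ any Banach $A$-bimodule. Let $A^+$ be the
$C^*$-algebra obtained by adjoining a new unit to $A$, whether or not $A$ has
one. Then $X$ is a unital Banach $A^+$-bimodule. Extend each map $\Delta:A\to X$
by $\Delta(x+\lambda\one)=\Delta(x)$. Derivations extend to derivations, and
consequently approximately $2$-local and weak-$2$-local derivations extend to
maps of the same kind.
\end{rem}

Below, $[S]$ denotes the closed linear span of a set $S\subseteq X$.

\begin{proof}[Proof of Theorem~\ref{main}]
By Remark~\ref{unit} we may assume that $A$ and $X$ are unital. Let $m$ be a
defect of $\Delta$, and let $(e_\alpha)$ be an approximate unit of $I$ consisting
of positive contractions.

Take $a\in I$. Lemma~\ref{mixed}, applied to the bimodule $X/[XI]$, shows that
$am\in[XI]$. Therefore $ame_\alpha\to am$. But $ame_\alpha=0$ by
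Lemma~\ref{core}. Hence $Im=0$. Using $X/[IX]$ in the same way, we get $mI=0$.

Lemma~\ref{comm}, applied to $X/[IX+XI]$, shows that $m\in[IX+XI]$. Consequently
$$
m=(\one-e_\alpha)\,m\,(\one-e_\alpha)\longrightarrow0 .
$$
So all defects of the homogeneous map $\Delta$ are zero.
\end{proof}

In particular, taking $X=A^{**}$ answers the problem at the end of \cite{HS}
affirmatively, with no assumption on traces. (Derivations from $A$ into $A^{**}$
are inner, as is recalled there.)

\begin{proof}[Proof of Theorem~\ref{alg}]
Let $A\subseteq R$ be the given $C^*$-algebra and let $\Delta:R\to X$ be a
$2$-local derivation. Suppose first that $X$ is unital. We have $I=A$, and a dense
one-sided ideal of $A$ contains $\one$. So Lemma~\ref{dense} gives
$\one\in J(A)\subseteq J(R)$, as well as finite decompositions
$\one=\sum_ic_ia_i=\sum_jb_jd_j$ with $a_i$ left split and $b_j$ right split. By
Lemma~\ref{add}, the map
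$$
\Delta(x)=\sum_{i,j}c_i\bigl(a_i\Delta(x)b_j\bigr)d_j
$$
is additive. By Lemma~\ref{leib} with $s=r=\one$, it is a derivation.

In general, the commuting idempotent maps $\xi\mapsto\one\xi$ and
$\xi\mapsto\xi\one$ split $X$ into a unital bimodule and three bimodules on which
at least one action is zero. The components of $\Delta$ are $2$-local derivations.
A derivation into one of the last three bimodules satisfies
$D(x)=xD(\one)+D(\one)x$, and so is determined by its value at $\one$. Hence a
$2$-local derivation into such a bimodule coincides with any derivation that
agrees with it at $\one$.
\end{proof}

\section{Weak-$2$-local derivations}

A topological space is \emph{scattered} if each of its non-empty subsets has a
relatively isolated point. In particular, the empty space is scattered. We need
two classical facts about a compact Hausdorff space $K$ (see \cite{Ru,PS}). If
$K$ is scattered, then a complex Radon measure on $K$ which vanishes on all
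singletons is zero. If $K$ is not scattered, then there is a continuous map of
$K$ onto $[0,1]$.

For a $C^*$-algebra $A$, let $\Omega(A)$ be the locally compact space of its
characters.

\begin{thm}\label{weak}
For a $C^*$-algebra $A$ the following conditions are equivalent:
\begin{enumerate}
\item[(i)] every weak-$2$-local derivation from $A$ into any Banach $A$-bimodule
is a derivation;
\item[(ii)] $\Omega(A)$ is scattered.
\end{enumerate}
\end{thm}

In Lemmata~\ref{sep}--\ref{wcomm}, $A$ is unital, $K=\Omega(A)$ is scattered,
$X$ is a unital Banach $A$-bimodule, and $\Delta:A\to X$ is a weak-$2$-local
derivation. We identify $A/I$ with $C(K)$ and write $I_\tau=\ker\tau$ for
$\tau\in K$. If $K$ is empty, the hypotheses of these lemmata force $X=0$, so we
suppose that $K\neq\emptyset$.

\begin{lem}\label{sep}
If $XI=0$, then $\bigcap_{\tau\in K}[XI_\tau]=0$. If $IX=0$, then
$\bigcap_{\tau\in K}[I_\tau X]=0$.
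\end{lem}

\begin{proof}
We prove the first statement. Let $\xi$ belong to the intersection and let
$\varphi\in X^*$. The functional $f\mapsto\varphi(\xi f)$ on $C(K)$ is given by a
Radon measure $\mu$. Fix $\tau\in K$ and an approximate unit $(e_\alpha)$ of
$I_\tau$ consisting of positive contractions. As functions on $K$, the elements
$\one-e_\alpha$ equal $1$ at $\tau$ and tend to zero uniformly on compact subsets
of $K\setminus\{\tau\}$. Since $\mu$ is regular and $\xi\in[XI_\tau]$,
$$
\mu(\{\tau\})=\lim_\alpha\varphi\bigl(\xi(\one-e_\alpha)\bigr)=0.
$$
As $K$ is scattered, $\mu=0$. Thus $\varphi(\xi)=0$ for all $\varphi$, and
$\xi=0$.
\end{proof}

\begin{lem}\label{wmixed}
Let $m$ be a defect of $\Delta$. If $XI=0$, then $Im=0$. If $IX=0$, then $mI=0$.
\end{lem}

\begin{proof}
By symmetry let $XI=0$. By Lemma~\ref{sep} it suffices to treat the quotients
$X/[XI_\tau]$. So we assume that $XI_\tau=0$ for some $\tau\in K$. If
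$z\in I_\tau$ and $cz=0$, then $cD(z)=D(cz)-D(c)z=0$ for every derivation $D$.
By \eqref{W},
\begin{equation}\label{oneside}
c\Delta(x)=c\Delta(x')\qquad
\text{whenever } c\in A,\ x,x'\in I_\tau\text{ and } cx=cx'.
\end{equation}

Let $a$ be left split, with $v,w,p$ as in \eqref{split}. For $x,y\in I_\tau$ put
$u=px+wy\in I_\tau$. Since $au=ax$ and $avu=avwy$, \eqref{oneside} gives
$$
(a+av)\Delta(u)=a\Delta(x)+av\Delta(wy).
$$
On the other hand $(a+av)u=a(x+y)$, so by \eqref{oneside} the left-hand side
depends only on $x+y$. Comparing the pairs $(x,y)$ and $(x+y,0)$, we obtain
$$
a\Delta(x+y)=a\Delta(x)+av\Delta(wy).
$$
The case $x=0$ shows that $av\Delta(wy)=a\Delta(y)$. Thus $a\Delta(\cdot)$ is
additive on $I_\tau$. It is then additive on $A$, because
$\Delta(x+\lambda\one)=\Delta(x)$ by \eqref{W}. By Lemma~\ref{dense}, all
additive defects lie in the sub-bimodule $Y=\{\xi\in X:I\xi=0\}$.

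Let $T:A\to X/Y$ be the linear map induced by $\Delta$, and let $y\in I_\tau$. By
\eqref{oneside}, the bilinear map $(c,x)\mapsto cT(xy)$ vanishes whenever $cx=0$.
So for $s\in J(A)$ and $x\in A$, Lemma~\ref{ideal} gives
$sT(xy)=T(sxy)=sxT(y)$. As $T(x)y=0$, this means that
$$
s\bigl(T(xy)-T(x)y-xT(y)\bigr)=0.
$$
The same equality is trivial for $y=\one$, so it holds for all $y\in A$. Hence
$IJ(A)m=0$ for every Leibniz defect $m$ of $\Delta$, and by density $Im=0$.
\end{proof}

\begin{lem}\label{wcomm}
If $IX=XI=0$, then $\Delta$ is a derivation.
\end{lem}

\begin{proof}
Apply the first part of Lemma~\ref{sep} to $X$, and then the second part to each
quotient $X/[XI_\tau]$. This reduces the proof to the case where
$x\xi=\sigma(x)\xi$ and $\xi x=\tau(x)\xi$ for some $\sigma,\tau\in K$. Every
derivation then vanishes on $\one$ and on
$I_\sigma\cap I_\tau=(I_\sigma\cap I_\tau)^2$, and therefore on
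$\ker(\tau-\sigma)$. By \eqref{W}, $\Delta(x)$ depends only on the number
$\tau(x)-\sigma(x)$. Since $\Delta$ is homogeneous, there is $\xi\in X$ with
$\Delta(x)=(\tau(x)-\sigma(x))\xi=[\xi,x]$ for all $x\in A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{weak}]
(ii)$\Rightarrow$(i). The space $\Omega(A^+)$ consists of the open subset
$\Omega(A)$ and one further point, so it is scattered. By Remark~\ref{unit} we may
therefore assume that $A$ and $X$ are unital. Lemma~\ref{core} holds for
weak-$2$-local derivations, since they are admissible. The proof of
Theorem~\ref{main} now applies word for word, with Lemmata~\ref{wmixed}
and~\ref{wcomm} in place of Lemmata~\ref{mixed} and~\ref{comm}.

(i)$\Rightarrow$(ii). Suppose that $\Omega(A)$ has a non-empty subset $S$ without
isolated points. Take a relatively compact open set $U$ meeting $S$. Then
$P=\overline{S\cap U}$ is compact and has no isolated points, so there is a
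continuous surjection $f_0:P\to[0,1]$. Extending a state from the subalgebra
$\{g\circ f_0:g\in C[0,1]\}$ to $C(P)$, we obtain a Radon probability measure
$\mu$ on $P$ whose image under $f_0$ is Lebesgue measure. Fix $\tau\in P$ with
$f_0(\tau)=1$. Let $x\mapsto\widehat{x}$ be the natural surjection of $A$ onto
$C(P)$, and make $X=L^2(P,\mu)$ a Banach $A$-bimodule by
$$
x\cdot\xi=\tau(x)\xi,\qquad \xi\cdot x=\widehat{x}\,\xi.
$$
With $\widetilde{x}=\widehat{x}-\tau(x)$, the inner derivations are
$D_\xi(x)=\widetilde{x}\,\xi$.

For $f\in C(P)$ let $E(f)$ be the union of those level sets of $f$ which have
positive measure. There are at most countably many of them. Put
$$
F(f)=f\cdot 1_{E(f)}\in X,\qquad \Delta(x)=F(\widetilde{x}).
$$
The map $F$ is homogeneous. It is also local: if $f=g$ almost everywhere on a
Borel set $B$, then $F(f)=F(g)$ almost everywhere on $B$. Indeed, if
$B\cap f^{-1}(c)$ has positive measure, then $g^{-1}(c)$ contains it up to a null
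set, and so has positive measure too. Hence $B\cap E(f)\subseteq E(g)$ up to a
null set, and the same holds with $f$ and $g$ interchanged.

We check that $\Delta$ is weak-$2$-local. Fix $x,y\in A$ and
$\varphi(\xi)=\int\xi\eta\,d\mu$, where $\eta\in L^2(P,\mu)$. Consider the
subspace
$$
V=\bigl\{\bigl(\varphi(D_\xi(x)),\varphi(D_\xi(y))\bigr):\xi\in X\bigr\}
\subseteq\mathbb{C}^2.
$$
Suppose that a functional $(z_1,z_2)\mapsto\lambda z_1-\kappa z_2$ vanishes on
$V$. Then $\lambda\widetilde{x}=\kappa\widetilde{y}$ almost everywhere on
$\{\eta\neq0\}$. Since $F$ is homogeneous and local,
$\lambda\Delta(x)=\kappa\Delta(y)$ almost everywhere on this set. So the functional
vanishes at $(\varphi(\Delta(x)),\varphi(\Delta(y)))$. It follows that this point
lies in $V$, as required.

Finally, choose $x,y\in A$ with $\widehat{x}=f_0$ and
$\widehat{y}=\max(f_0,\frac12)$. Both $\widehat{x}$ and $\widehat{x}+\widehat{y}$
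are strictly increasing functions of $f_0$, so all their level sets are null.
Therefore
$$
\Delta(x)=\Delta(x+y)=0,\qquad\text{whereas}\qquad
\Delta(y)=-\tfrac12\,1_{\{f_0\leq1/2\}}\neq0.
$$
Thus $\Delta$ is not additive, and (i) fails.
\end{proof}

\begin{rem}
For some bimodules no condition on $\Omega(A)$ is needed. \emph{If $A$ is a
weak$^*$-dense $C^*$-subalgebra of a von Neumann algebra $M$, then every
weak-$2$-local derivation $\Delta:A\to M$ is a derivation.}

To see this, extend $\Delta$ to $A^+$, let $I\subseteq A$ be the intersection of
the kernels of the characters of $A^+$, and let $m$ be a defect. The
weak$^*$-closure of $I$ is $eM$ for a central projection $e$, and $(\one-e)M$ is
abelian. By Lemma~\ref{core} and the separate weak$^*$-continuity of the product,
$em=eme=0$. Let $\tau$ be a character of $M$ and $D:A^+\to M$ a derivation. The
kernel of the induced character of $A^+$ equals its own square, so $\tau\circ D$
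vanishes on this kernel, as well as on $\one$. Thus $\tau\circ D=0$ for all $D$.
It follows that $\tau\circ\Delta=0$ and $\tau(m)=0$. The characters of $M$ separate
the points of $(\one-e)M$, so $m=0$.

A weak-$2$-local derivation of $A$ into itself is also one into $M=A^{**}$. Hence
this statement contains \cite[Theorem A]{TX}.
\end{rem}

\begin{thebibliography}{99}

\bibitem{ABEV} J. Alaminos, M. Bre\v{s}ar, J. Extremera, A. R. Villena,
\emph{Maps preserving zero products}, Studia Math. \textbf{193} (2009), 131--159.

\bibitem{AA} Sh. Ayupov, F. Arzikulov, \emph{$2$-Local derivations on semi-finite
von Neumann algebras}, Glasgow Math. J. \textbf{56} (2014), 9--12.

\bibitem{AK} Sh. Ayupov, K. Kudaybergenov, \emph{$2$-Local derivations on von
Neumann algebras}, Positivity \textbf{19} (2015), 445--455.

\bibitem{AKA} Sh. Ayupov, K. Kudaybergenov, A. Alauadinov, \emph{$2$-Local
derivations on matrix algebras and algebras of measurable operators}, Adv. Oper.
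Theory \textbf{2} (2017), 494--505.

\bibitem{AKP} Sh. Ayupov, K. Kudaybergenov, A. M. Peralta, \emph{A survey on local
and $2$-local derivations on $C^*$- and von Neumann algebras}, Contemp. Math.
\textbf{672} (2016), 73--126.

\bibitem{GT} E. Gardella, H. Thiel, \emph{Zero-product balanced algebras},
arXiv:2210.07891.

\bibitem{HS} M. Habibzadeh Fard, A. Sahleh, \emph{$2$-Local derivations on some
$C^*$-algebras}, arXiv:1711.07293.

\bibitem{HLAH} J. He, J. Li, G. An, W. Huang, \emph{Characterizations of $2$-local
derivations and local Lie derivations on some algebras}, Sib. Math. J. \textbf{59}
(2018), 721--730.

\bibitem{HL} W. Huang, J. Li, \emph{$2$-Local derivations on $C^*$-algebras},
Bull. Korean Math. Soc. \textbf{61} (2024), 813--823.

\bibitem{HLL} W. Huang, J. Li, S. Li, \emph{The $2$-local derivations of
$C^*$-algebras and group algebras}, arXiv:2612.15620.

\bibitem{HLQ} W. Huang, J. Li, W. Qian, \emph{Derivations and $2$-local derivations
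on matrix algebras and algebras of locally measurable operators}, Bull. Malays.
Math. Sci. Soc. \textbf{43} (2020), 227--240.

\bibitem{J} B. E. Johnson, \emph{Local derivations on $C^*$-algebras are
derivations}, Trans. Amer. Math. Soc. \textbf{353} (2001), 313--325.

\bibitem{Kad} R. V. Kadison, \emph{Local derivations}, J. Algebra \textbf{130}
(1990), 494--509.

\bibitem{NP} M. Niazi, A. M. Peralta, \emph{Weak-$2$-local derivations on
$\mathbb{M}_n$}, arXiv:1503.01346.

\bibitem{P} G. K. Pedersen, \emph{$C^*$-algebras and their automorphism groups},
Academic Press, London, 1979.

\bibitem{PS} A. Pe{\l}czy\'nski, Z. Semadeni, \emph{Spaces of continuous functions
(III)}, Studia Math. \textbf{18} (1959), 211--222.

\bibitem{R} J. R. Ringrose, \emph{Automatic continuity of derivations of operator
algebras}, J. London Math. Soc. (2) \textbf{5} (1972), 432--438.

\bibitem{Ru} W. Rudin, \emph{Continuous functions on compact spaces without perfect
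subsets}, Proc. Amer. Math. Soc. \textbf{8} (1957), 39--42.

\bibitem{S} P. \v{S}emrl, \emph{Local automorphisms and derivations on $B(H)$},
Proc. Amer. Math. Soc. \textbf{125} (1997), 2677--2680.

\bibitem{TX} Y. Tian, J. Xu, \emph{Local and $2$-local rigidity on $C^*$-algebras},
arXiv:2612.09527.

\end{thebibliography}

\end{document}
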